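# Selection of Rods, Triangular Plates, and Pyramids in Surfactant Mediated Crystal Growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the final shapes available to a faceted crystal whose growth is blocked by surfactants. In a stochastic model where the barrier to uncover a facet is proportional to its area, we prove that the crystal becomes a rod, a triangular plate, or a pyramid with probability one. This holds for every lattice, every set of facets, and every convex seed, so no compact, centrally symmetric shape survives. The three products grow with time as $t$, $\ln t$, and $\sqrt{\ln t}$. For large symmetric seeds we also obtain the yields. An octahedron gives tetrahedra and rods in the ratio 3:1, a flat hexagonal prism gives triangular plates and rods in the ratio 2:1, and the products of a cuboctahedron switch at a sharp ratio of the surfactant binding strengths.

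---

Colloidal syntheses that begin with highly symmetric seeds can end in rods or tetrahedra [1,2]. Oaks-Leaf and Limmer proposed that this happens because a surfactant layer is harder to remove from a large facet than from a small one. Using mean-field equations and simulations, they argued that a square seed then grows into a rod [3]. They later extended the idea to triangular and FCC lattices, where numerical solutions of deterministic growth laws turned chosen perturbations of the seed into triangles, rhombi, rods, and tetrahedra [4]. These studies do not determine which products are possible in general, and Ref. [4] leaves the probability of each product as an open problem. This letter addresses both questions for barriers proportional to facet area. We first formulate the Markov model of Ref. [3] on an arbitrary convex polyhedron. We then prove that it has only three outcomes. Finally, we compute their probabilities for common seeds.

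Growth laws that assign one velocity to each family of facets preserve the symmetry of the seed [5,6]. Faster growth on narrow facets has been used to explain semiconductor platelets, both through the nucleation of crystal layers [7] and through the nucleation of ligand layers [8]. An autocatalytic route from octahedra to tetrahedra is known for bare platinum [9]. Mathematically, irreversible growth of a rectangle resembles a reinforced urn, in which one color eventually takes every draw [10], and our lock-in argument follows those used for adsorption models with exponential rates [11]. In a general polyhedron, however, facets change their own areas and can disappear. We control this geometry with the Brunn–Minkowski inequality, which also supplies monotone quantities for curvature flows [12].

We represent the crystal as a bounded polyhedron

$$P=\{\mathbf x:\ \mathbf m_i\cdot\mathbf x\le h_i\ \text{ for all } i\in I\},$$

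where the $\mathbf m_i$ are reciprocal lattice vectors and the $h_i$ are integers. A new layer on facet $i$ raises $h_i$ by one. A facet whose area $S_i$ reaches zero has grown out and is removed from $I$.

Each facet is either covered or bare, and the seed is fully covered. A covered facet is stripped at rate $K_i^-$, possibly gaining a layer in the same event. A bare facet gains a layer at rate $K_i^g$ and is covered again at rate $K_i^b$. The rates may depend on the state in any way, provided that for some constant $C$

$$
C^{-1}\le K_i^-e^{b_i}\le C,\qquad K_i^b\ge C^{-1},\qquad C^{-1}\le K_i^g/K_i^b\le C. \tag{1}
$$

Here $b_i=\delta_iS_i$ is the barrier of facet $i$, and the constants $\delta_i>0$ may differ between facets. With dissolution omitted, both coarse-grained models of Ref. [3] have this form, with $\delta=\beta\Delta\mu_b$ for pure blocking and $\delta=\beta(\Delta\mu_b-\Delta\mu_g)>0$ for competitive growth. Our main result is the following.

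**Theorem.** *For every lattice, every seed, and all rates obeying Eq. (1), with probability one exactly one of the following occurs.*

1. ***Rod.*** *The projection of the crystal along some axis stops changing, and its length grows as $t$.*
2. ***Triangular plate.*** *Two parallel facets stop moving. The sections parallel to them are eventually triangles with fixed angles, and their size grows as $\ln t$.*
3. ***Pyramid.*** *Rescaled to unit volume, the crystal converges up to translation to a pyramid whose base has the lowest barrier. Its size grows as $\sqrt{\ln t}$.*

*A two-dimensional crystal becomes a rod or a triangle.*

The growth laws hold up to constant factors that may depend on the trajectory, and tetrahedra count as pyramids. The complete proof is in the **Supplementary Material**.

A parallelepiped can never lose a facet, so it always becomes a rod. In this model square and rhombic platelets are therefore transient. For the rectangle we also restore every dissolution step in the competitive model of Ref. [3]. We prove that when $\Delta\mu_b>\Delta\mu_g$, it becomes a rod with probability one unless a side first dissolves below a fixed size.

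The theorem can be understood by asking what a new layer does to the facet that receives it. We call a facet *expanding* if the layer increases its area. A facet that does not expand never raises its own barrier, and its growth enlarges its neighbors. If its barrier is near the lowest, it has a finite chance to run away, either growing out or drawing the crystal into a rod. Only finitely many facets can grow out. In any crystal that avoids becoming a rod, the fastest facet must therefore eventually be expanding.

Few shapes can sustain that condition. Let $V$ be the volume and $H_i$ the width of the crystal normal to facet $i$, and define

$$\kappa_i=1-\frac{S_iH_i}{3V}.$$

The crystal contains a pyramid of height $H_i$ on facet $i$. Hence $0\le\kappa_i<1$, and $\kappa_i=0$ only if the crystal is that pyramid. We show that when facet $i$ advances,

$$
d\ln\frac{S_i}{V^{2/3}}\le-\frac23\,\kappa_i^3\,d\ln V. \tag{2}
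$$

The relative area of the fastest facet thus keeps falling unless the shape approaches a pyramid. In a compact crystal this relative area is bounded below, so a pyramid is the only possible limit. If the crystal instead flattens, its two large faces freeze and the competition moves to the rim. A rim with four or more sides cannot keep all of them long, which leaves the triangle.

For a large symmetric seed of size $R_0$, the same runaway fixes the yields. Suppose that equivalent, congruent facets have identical rates. One of the facets with the lowest barrier is then chosen uniformly at random. Its first layer gives it an advantage of order $R_0$ in barrier, so it runs away with probability $1-O(e^{-cR_0})$. Repeating this rule gives Table I.

**Table I.** Yields from seeds of fixed proportions, with errors $O(e^{-cR_0})$ for some $c>0$.

| Seed | Condition | Products |
|---|---|---|
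| Cube | none | $\langle100\rangle$ rod: 1 |
| Octahedron | none | tetrahedron: 3/4; $\langle110\rangle$ rod: 1/4 |
| Cuboctahedron | $\delta_{100}>\frac{\sqrt3}{4}\delta_{111}$ | $\langle100\rangle$ rod: 1 |
| Cuboctahedron | $\delta_{100}<\frac{\sqrt3}{4}\delta_{111}$ | tetrahedron: 3/4; $\langle110\rangle$ rod: 1/4 |
| Hexagonal prism, side $s$, thickness $d$ | $\delta_{\rm rim}d<\frac{3\sqrt3}{4}\delta_{\rm base}s$ | triangular plate: 2/3; rod: 1/3 |

In an octahedron, the first facet to grow out adds a regular tetrahedron to the crystal and doubles the areas of its three neighbors. Four facets keep their original area. With probability 1/4 the next one chosen is opposite to the first, and its loss leaves a rhombohedron, which becomes a rod. Otherwise it is one of the other three. The remaining two of those three are then the smallest facets, and they grow out to leave a regular tetrahedron.

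In a cuboctahedron the triangles have $\sqrt3/4$ times the area of the squares, and no two facets of the same family share an edge. The family with the lower barrier therefore grows out completely, leaving a cube or an octahedron.

In a hexagonal prism, the loss of one rim facet leaves three rim facets of the original size. Choosing the opposite one gives a rhombic prism and then a rod. Choosing either of the other two gives a triangle of side $3s$ after one more loss. The condition in Table I keeps the basal facets slower than the fastest rim facets at every stage.

We have shown that area-proportional blocking admits only three products, whatever the lattice or binding strengths. Of these, only rods grow at a steady rate. The yields depend on the chemistry only through the inequalities in Table I, and they are unchanged if the barrier includes a perimeter term like that of Ref. [4]. The ratio 3:1 and the threshold $\sqrt3/4$ could be tested with monodisperse single-crystal seeds.

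The classification has limits. It assumes flat facets that do not reappear, a barrier without a perimeter term, and, except for the rectangle, no dissolution. It does not cover the atomistic lattice gas of Ref. [3], or velocities that level off at large area, as in the empirical law of Ref. [4]. If covered facets can nucleate layers locally, our results apply only at sizes where that channel is negligible.

---

# Supplementary Material

## Estimates for a Single Growth Cycle

Below, $c$ and $C$ are positive constants that depend on the lattice, the facet normals, and Eq. (1). We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ if also $Y\lesssim X$. We use four standard results [13,14].

- **Brunn's theorem.** The square root of the area of parallel sections of a convex body is concave on its support. If the area is constant and positive over an interval, that part of the body is a prism.
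- **Lévy's zero–one law.** On an event $E$, the probability of $E$ given the history tends to one almost surely.
- **The conditional Borel–Cantelli lemma.** Almost surely, only finitely many events of a sequence occur if their probabilities, given the preceding history, have a finite sum.
- **The martingale strong law.** A sum of $N$ martingale increments with bounded variances is almost surely $o(N)$.

Each vertex of $P$ solves three linear equations with integer coefficients, so all vertices lie on a fixed refinement of the lattice. Edge lengths, and nonzero changes of facet area or volume, are therefore at least $c$. A layer only enlarges $P$, so it cannot reduce the area of any other facet.

A *cycle* starts from a fully covered crystal and ends when the crystal is next fully covered after gaining at least one layer. We index cycles by $N$. At the start of a cycle let $b=\min_ib_i$, and call $b_j-b$ the *gap* of facet $j$. Given the history, the following hold.

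**(a)** The number of layers in the cycle has an exponential tail. Its mean duration is at most $Ce^b$, and it lasts at least an exponential time of mean $ce^b$.

**(b)** Facet $j$ is stripped with probability at most $Ce^{b-b_j}$.

**(c)** Two facets are simultaneously bare with probability at most $Ce^{-b}$. Otherwise only one facet gains layers.

**(d)** For fixed $k$, with probability at least $c_ke^{b-b_j}$, facet $j$ gains $k$ layers and is covered again, or grows out on the way, before any other facet is stripped.

To see this, note that the total stripping rate is bounded. While any facet is bare, Eq. (1) shows that the next transition takes mean time at most $C$. It is a covering with probability at least $c$, and a layer with probability at least $c$. At most $|I|$ consecutive coverings restore the fully covered state. An excursion from that state therefore has an exponentially bounded number of steps, and it adds a layer with probability at least $c$. Until a layer is added, excursions start at a rate $\asymp e^{-b}$. This proves (a), and shows that the mean time per cycle with a bare facet is at most $C$.

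Until facet $j$ is first stripped, its stripping rate is at most $Ce^{-b_j}$. Multiplying by the mean duration gives (b). Until the first overlap of bare periods, covered facets are stripped at rate at most $Ce^{-b}$. Multiplying by the mean bare time gives (c). Prescribing the next $k+2$ or fewer transitions gives (d).

Equation (1) also shows that a facet of fixed area gains its next layer in mean time at most $Ce^{b_i}$, whatever the other facets do.

## Runaway of a Facet That Does Not Expand

Let $Q_i$ be the polyhedron obtained by dropping constraint $i$, and let $A(s)$ be the area of its section at $\mathbf m_i\cdot\mathbf x=h_i+s$. Facet $i$ is expanding if $A(1)>A(0)$. In that case Brunn's theorem gives

$$A(s)\le A(0)=S_i\qquad\text{for all } s\le0. \tag{3}$$

If instead $A(1)\le A(0)$, concavity leaves two cases.

*Shrinking.* From the second layer on, each layer reduces the area by at least $c$, until the facet grows out. In this case we call all other facets *rivals* of $i$.

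*Prismatic.* The function $A$ is constant on $[0,2]$. That part of $Q_i$ is then a prism over the facet $F$, with an axis $\mathbf e$ that we orient so that $\mathbf m_i\cdot\mathbf e>0$. Its lateral faces lie in facet planes of $P$. We call those facets the rivals, and they confine $P$ to $F+\mathbb R\mathbf e$.

Any point of a facet $j\ne i$ can thus be moved a positive distance along $\mathbf e$ without leaving $Q_i$, so $\mathbf m_j\cdot\mathbf e\le0$. Consequently facet $i$ remains a translate of $F$ for as long as its rivals stay fixed. Each of its layers adds an area of at least $c$ to every rival.

Now suppose that a nonexpanding facet $i$ has gap at most $\Gamma$ at the start of a cycle. In either case, after $k$ layers on $i$ and none on its rivals, every rival satisfies

$$b_j-b_i\ge-\Gamma+c(k-1).$$

By (d), the first $k_0$ layers are added with probability bounded below. The probability that a rival is stripped later in the run is at most the sum of its rate times the mean wait for each layer,

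$$
C\sum_{k\ge k_0}e^{\Gamma-c(k-1)}. \tag{4}
$$

This is below $1/2$ for large $k_0$. So with probability at least $p(\Gamma)>0$, independent of the size and shape of $P$, either facet $i$ grows out or the crystal becomes a rod.

The set of facets changes only finitely often. Let $E$ be the event that the final set is a given $I$ and that the crystal does not become a rod. Whenever the facet set is $I$ and a nonexpanding facet has gap at most $\Gamma$, the conditional probability of $E$ is at most $1-p(\Gamma)$. Lévy's law then gives, almost surely on $E$:

**(e)** The smallest gap among nonexpanding facets tends to infinity. In particular, a facet of lowest barrier is expanding for all large $N$.

The next three sections work on $E$ and at large $N$.

## Dimensions of a Crystal That Is Not a Rod

Let $L_1$ be the length of a longest edge, with direction $\mathbf e_1$. Let $L_2$ be that of a longest edge not parallel to $\mathbf e_1$, with direction $\mathbf e_2$. Let $L_3$ be that of a longest edge not parallel to their plane.

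The number of edges is bounded and their directions come from a finite set. Following paths of edges shows that $P$ fits in a parallelepiped along these three directions with sides $\lesssim L_1,L_2,L_3$. By convexity, $P$ also contains the Minkowski average of the three edges. Thus

$$\operatorname{diam}P\asymp L_1,\qquad V\asymp L_1L_2L_3 .$$

Facets not parallel to $\mathbf e_1$ exist, and have area $\lesssim L_2L_3$. Facets not parallel to the plane of $\mathbf e_1,\mathbf e_2$ have area $\lesssim L_1L_3$.

Let $i$ be a facet of lowest barrier. By (e) and Eq. (3), $V\le S_iH_i\lesssim S_iL_1$. Hence $b\asymp L_2L_3$.

We claim that $L_2\asymp L_1$. If facet $i$ is parallel to $\mathbf e_1$, then $H_i\lesssim L_2$. This gives $L_1L_3\lesssim S_i\lesssim L_2L_3$, as claimed.

Otherwise, view the two ends of $P$ as graphs over its projection along $\mathbf e_1$. The graphs have bounded slopes, the projection has diameter $\lesssim L_2$, and at some point the graphs are at least $L_1$ apart. If $L_1/L_2$ exceeded a large constant, a plane parallel to facet $i$ would pass strictly between them over the entire projection. The projection would then be bounded by facets parallel to $\mathbf e_1$, which confine $Q_i$ to a prism. The plane would cut a full section of this prism, of area at least $A(1)>A(0)$. This contradicts Eq. (3).

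Writing $R=\operatorname{diam}P$, we now have

$$V\asymp R^2L_3,\qquad b\asymp RL_3,\qquad S_j\gtrsim RL_3\ \text{ for all } j. \tag{5}$$

Since $V\gtrsim N$, it follows that $b\gtrsim N^{1/3}$. Estimates (a)–(c) and the Borel–Cantelli lemma then give:

**(f)** In every late cycle a single facet grows. Its gap is at most $3\ln N$, and it gains at most $C\ln N$ layers.

The total number of layers is $O(N)$ by (a) and the strong law, so $R\lesssim N$. A layer on a surviving facet adds a volume $\gtrsim S_j\gtrsim V/R$, by concavity. We now distinguish whether $\liminf L_3/R$ is positive or zero.

## Convergence of Compact Crystals to a Pyramid

We first prove Eq. (2). Let $S'$ be the right derivative of the facet area $S$ with respect to outward displacement, and set $y=HS'/2S$. Since $dV$ is $S$ times the displacement,

$$\frac{d\ln S}{d\ln V}=\frac23\,\frac{y}{1-\kappa}.$$

If $y\le0$, Eq. (2) is immediate. If $y>0$, concavity bounds the square root of the section area at depth $u\in[0,H]$ by $\sqrt S\,(1-yu/H)$. Therefore $y\le1$, and integration over $u$ gives

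$$V\le SH\,\frac{1-(1-y)^3}{3y},\qquad\text{that is,}\qquad y\le(1-\kappa)\left[1-(1-y)^3\right].$$

It follows that $1-y\ge\kappa$, and then that $y/(1-\kappa)\le1-\kappa^3$. This is Eq. (2).

Suppose that $\liminf L_3/R>0$, and allow constants to depend on this limit. Each cycle increases $V^{1/3}$ by at least $c$. Thus $R\asymp N$ and $b\asymp N^2$, and $q=b/V^{2/3}$ is bounded below.

Move the growing facet $j$ continuously through each cycle. Its initial barrier is at most $b+3\ln N$, and its final barrier bounds the next value of $b$ from above. Equation (2) gives

$$
\ln q_{N+1}-\ln q_N\le\frac{3\ln N}{b}-\frac23\int_{\text{cycle }N}\kappa_j^3\,d\ln V. \tag{6}
$$

The first term on the right is summable. Hence $\int\kappa_j^3\,d\ln V$ is finite over the whole trajectory.

By Eq. (5), the rescaled heights $h_i/V^{1/3}$ stay in a compact set of polyhedra having every facet of $I$. They change at a bounded rate per unit $\ln V$, because every facet has area $\gtrsim R^2$. The function $\min_i\kappa_i$ is therefore uniformly continuous in $\ln V$. Its cube is integrable, so it tends to zero, and every limit shape is a pyramid with facet set $I$.

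Once the base is chosen, the normals fix a pyramid of unit volume up to translation. There are thus finitely many possible limits, and the continuous trajectory converges to one of them.

If the limit is a tetrahedron, every facet is a base. Otherwise $\kappa_j$ is eventually bounded below for every facet except the base. The finite integral then forces the base to grow infinitely often, so by (f) its barrier is lowest in the limit.

## Convergence of Plates to a Triangle

Suppose that $\liminf L_3/R=0$, and choose a late cycle at which $L_3/R$ is very small. The projection of $P$ on the plane of $\mathbf e_1,\mathbf e_2$ has area $\gtrsim R^2$, while inclined facets have area $\lesssim RL_3$. So $P$ has two facets parallel to that plane, with areas and gaps $\gtrsim R^2$. By (f), neither moves in this cycle.

Their separation $d$ remains much smaller than $R$. In the next cycle $\mathbf e_1$ and $\mathbf e_2$, whose edges have lengths $\asymp R$, must again be parallel to these facets, and $L_3\lesssim d$. By induction the two facets never move again.

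We now allow constants to depend on $d$. Each cycle increases $V^{1/2}$ by at least $c$, so $b\asymp R\asymp N$.

**Sides of the rim.** Group the remaining facets into *sides* $\nu=1,\dots,n$, in cyclic order, by the direction of the in-plane component of their normals. In the section at level $z\in[0,d]$, side $\nu$ lies at a signed distance $p_\nu(z)$ from a fixed axis. This function is the minimum of one affine function for each facet of the side, so it varies by $O(1)$ with $z$.

By Eq. (5), each side has length $\gtrsim N$ at some level. Edge lengths of a polygon with fixed normals are Lipschitz functions of these distances, so the same holds at every level.

Let $\theta_\nu\in(0,\pi)$ be the exterior angle between sides $\nu$ and $\nu+1$, and let $G_\nu=\int_0^dp_\nu\,dz$. The side lengths $\ell_\nu(z)$ obey

$$
\int_0^d\ell_\nu\,dz=\sum_\mu M_{\nu\mu}G_\mu\gtrsim N, \tag{7}
$$

where the only nonzero entries of $M$ are

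$$M_{\nu,\nu+1}=M_{\nu+1,\nu}=\frac1{\sin\theta_\nu},\qquad M_{\nu\nu}=-\cot\theta_{\nu-1}-\cot\theta_\nu .$$

Suppose that a side has several facets. A layer on one of them either removes that facet or shortens its range of levels by at least $c$. In the latter case it loses an area $\gtrsim N$ and gains only $O(1)$, so it is not expanding.

If a side has one facet, the area of that facet is a fixed positive multiple of the sum in Eq. (7). It is expanding exactly when $M_{\nu\nu}>0$, that is, when $\theta_{\nu-1}+\theta_\nu>\pi$. We call such a side *open*.

If the gap of a facet tends to infinity, (a), (b), and the Cauchy–Schwarz inequality show that its mean number of layers per cycle tends to zero. By the strong law it gains $o(N)$ layers in total. Property (e) thus gives $G_\nu=o(N)$ for every side that is not open. By Eq. (7), each such side must have an open neighbor.

**Reduction to a quadrilateral.** Assume that $n\ge4$. The exterior angles sum to $2\pi$, so any two open sides are adjacent and there are at most two. Every other side can have an open neighbor only if $n=4$ and exactly two sides, say 1 and 2, are open. Equation (7) for sides 3 and 4 then requires

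$$G_1\gtrsim N\qquad\text{and}\qquad G_2\gtrsim N. \tag{8}$$

**Exclusion of the quadrilateral.** The identity

$$\sin(\alpha+\theta)\sin(\theta+\gamma)=\sin\alpha\sin\gamma+\sin\theta\sin(\alpha+\theta+\gamma)$$

gives

$$
M_{11}M_{22}-M_{12}^2=-\frac{\sin\theta_3}{\sin\theta_4\sin\theta_1\sin\theta_2}<0. \tag{9}
$$

The two barriers are $b_\nu=\lambda_\nu\sum_\mu M_{\nu\mu}G_\mu$ with constants $\lambda_\nu>0$. By Eq. (9), at least one of $\lambda_2M_{12}-\lambda_1M_{11}$ and $\lambda_1M_{12}-\lambda_2M_{22}$ is positive. Label the sides so that the first is.

Define $\Delta=b_2-b_1$ through these linear expressions. Each layer on side 1 raises $\Delta$ by a fixed $\eta>0$, and any layer changes it by at most $C$.

Fix a large $\Delta_0$. From some cycle on, the description above is valid and all other facets have gaps above $\Delta_0$. There are countably many choices of that cycle and of the plate, so we may fix them and stop the process if these conditions fail.

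While $\Delta\ge\Delta_0$, estimate (b) shows that a facet other than 1 grows with probability at most $Ce^{-\Delta_0}$. The increments of $\Delta$ then have mean at least $\eta/2$ and exponential tails. For a small $\zeta>0$ independent of $\Delta_0$, the mean of $e^{-\zeta\Delta}$ therefore contracts by a fixed factor in each cycle. Starting from $\Delta\ge2\Delta_0$, with probability at least $1-e^{-\zeta\Delta_0}$ either the process is stopped or $\Delta\to+\infty$.

From any $\Delta\ge-\Gamma$, estimate (d) takes $\Delta$ above $2\Delta_0$ with probability bounded below. By Lévy's law, a trajectory that is never stopped and has $\limsup\Delta>-\infty$ has $\Delta\to+\infty$.

Thus $\Delta\to+\infty$ or $\Delta\to-\infty$. One of the two open sides has a diverging gap and gains only $o(N)$ layers, which contradicts Eq. (8). Hence $n=3$.

A two-dimensional crystal is a right prism whose two flat faces are held fixed. The proof applies with $b$ taken over the rim facets only, and the compact case cannot occur.

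## Growth Laws and Errors in the Yields

By (a), Markov's inequality, and the Borel–Cantelli lemma, the duration of cycle $N$ eventually lies between $N^{-2}e^b$ and $N^2e^b$. For a plate, $b\asymp N$, so $\ln t\asymp N\asymp R$. For a pyramid, $b\asymp N^2$, so $\ln t\asymp R^2$.

For a rod, the end facets have bounded area, so $b$ is bounded. Cycle durations then have bounded variance and means of order one, and $t\asymp N$. Since $N\lesssim V\lesssim R\lesssim N$, the length is $\asymp t$. This completes the proof of the theorem.

At each selection leading to Table I, the lowest barrier is shared by congruent, equivalent facets. That barrier and all other gaps are $\gtrsim R_0^2$. By (b) and (c), only the tied facets are stripped, one at a time, except with probability $O(e^{-cR_0^2})$. The first layer is therefore placed uniformly among them up to this error.

After $k\ge1$ layers, a shrinking facet in these examples has lost an area $\gtrsim kR_0$. The rivals of a prismatic facet have gained an area $\gtrsim kR_0$. The failure probability in Eq. (4) is replaced by

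$$C\sum_{k\ge1}e^{-ckR_0}=O(e^{-cR_0}).$$

Each seed requires a bounded number of such selections, and a tetrahedron remains a tetrahedron.

For the triangular plate of side $L\ge3s$, the gap of the basal facets is

$$\frac{\sqrt3}{4}\delta_{\rm base}L^2-\delta_{\rm rim}Ld .$$

Under the condition in Table I it starts at order $R_0^2$ and increases by $\gtrsim R_0$ per layer. Summing (b) over cycles shows that the basal facets never move, except with probability $O(e^{-cR_0^2})$.

In all of these runs, $k$ layers change each perimeter $\Pi_i$ by only $O(k)$. The same ties and gap estimates therefore hold at large $R_0$ for barriers $b_i=\max(0,\delta_iS_i-\gamma_i\Pi_i)$, with a fixed $\gamma_i$ for each facet family.

## Reversible Growth of a Rectangle

In the competitive model of Ref. [3], a facet of length $n$ has the following transitions, where $f_a=e^{-\beta\Delta\mu_an+\beta\epsilon_a}$.

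- A bare facet gains a layer at rate $K_g^+$ and loses one at rate $K_g^+f_g$.
- A bare facet is covered at rate $K_b^+$, or is covered while losing a layer at rate $K_{bg}f_g/f_b$.
- A covered facet is stripped at rate $K_b^+f_b$, or is stripped while gaining a layer at rate $K_{bg}$.

Take $\Delta\mu_b>\Delta\mu_g>0$ and set $\delta=\beta(\Delta\mu_b-\Delta\mu_g)$. The nucleation rates of Ref. [3] satisfy $K_g^+\asymp K_b^+\asymp n$ and

$$
K_{bg}=\frac{e^{-\beta\Delta\mu_b}/2\tau}{1+e^{\beta\epsilon_g}\sum_{m=1}^{n-1}e^{\delta m}}\asymp e^{-\delta n},
$$

where $\tau^{-1}$ is the attachment frequency. Equation (1) therefore holds. The total rate of layer loss is bounded, so it is at most $K_g^+/2$ for all $n$ above some $n_1$. We stop the process if either dimension falls to $n_1$. Until then it keeps returning to fully covered states, by the argument used for (a).

Consider such a state with $h_x\ge h_y=n$. With probability at least $c_k$, an end facet gains $k$ layers before either long side is stripped. Until a long side is stripped, each change of $h_x$ is an increase with conditional probability at least $2/3$, and takes mean time at most $Ce^{\delta n}$.

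Comparison with a biased random walk shows that $h_x$ falls back to $n+k/2$ with probability at most $2^{-k/2}$. It also visits each value at most three times on average. The probability that it falls back, or that a long side is ever stripped, is at most

$$2^{-k/2}+C\sum_{h>n+k/2}e^{\delta(n-h)} .$$

This is below $1/2$ for a large even $k$ independent of the state. Every fully covered state therefore leads to a rod with probability bounded below. By Lévy's law, almost every trajectory either reaches the size $n_1$ or becomes a rod of fixed width.
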